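\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}

\DeclareMathOperator{\supp}{supp}
\newtheorem{theorem}{Theorem}
\theoremstyle{definition}
\newtheorem{construction}{Construction}

\title{A Short Proof of the Optimal Virtual Server Rate\\ of PIR Array Codes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A PIR array code lets $m$ servers, each holding a fraction $1/s$ of a
database, run a private information retrieval protocol designed for $k$
servers. Blackburn and Etzion showed that the best ratio $k/m$ tends to
$(s+1)/(2s)$ as the number $t$ of cells per server grows, and they found its
exact value for $1<s\leq 2$.

In this paper we give a short, self-contained proof of both statements. For
the limit, each server stores $t-1$ parts of the database and one symbol of a
Hadamard code. This works for all rational $s>1$ at once, and needs neither a
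hierarchy of server types nor Hall's theorem. A separate argument then shows
that the general construction of Blackburn and Etzion is exactly optimal for
all $s$ and $t$.
\end{abstract}

\section{Introduction}

In Private Information Retrieval (PIR), introduced by Chor, Goldreich,
Kushilevitz and Sudan~\cite{CGKS}, a user reads an item of a database by
querying $k$ servers, none of which should learn which item is wanted.
Classically every server holds the whole database. Fazeli, Vardy and
Yaakobi~\cite{FVY} showed how to save storage by spreading coded data over $m$
smaller servers, using the following notion.

Let $x_1,\ldots,x_p$, the \emph{parts} of the database, be a basis of a vector
space over a finite field. A \emph{$[t\times m,p]$ array code} is a
$t\times m$ array of vectors from this space. Its columns are called
\emph{servers} and its entries \emph{cells}. A \emph{recovering set} for $x_i$
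is a set of servers whose cells have $x_i$ in their span. The code is a
\emph{$k$-PIR array code} if every part has $k$ disjoint recovering sets, and
its \emph{virtual server rate} is then $k/m$. For example, here is a
$[2\times 12,3]$ $8$-PIR array code:
\[
\begin{array}{|c|c|c|c||c|c|c|c||c|c|c|c|}\hline
x_1&x_1&x_1&x_1&x_2&x_2&x_2&x_2&x_3&x_3&x_3&x_3\\\hline
0&x_2&x_3&x_2+x_3&0&x_3&x_1&x_3+x_1&0&x_1&x_2&x_1+x_2\\\hline
\end{array}
\]
Each of the first four servers stores $x_1$, and in each of the pairs
$\{5,7\}$, $\{6,8\}$, $\{9,10\}$ and $\{11,12\}$ the bottom cells differ by
$x_1$.

We use the following notation throughout.
\begin{enumerate}
\item $s=p/t$ is a rational number greater than $1$. A positive integer $t$ is
\emph{admissible} if $st$ is an integer.
\item $d=p-t$, so that $d\geq1$ and $(s+1)/(2s)=1-d/(2p)$.
\item $g(s,t)$ is the supremum of the virtual server rates of codes with $t$
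rows and $st$ parts.
\item $g(s)=\limsup g(s,t)$, as $t\to\infty$ through admissible values.
\item $[p]=\{1,\ldots,p\}$, and $x_U=\sum_{j\in U}x_j$ for $U\subseteq[p]$.
\end{enumerate}
Our arguments hold over every field. Our subject is the main result of
Blackburn and Etzion (Theorems~3 and~13 and Corollary~3 in the arXiv version
of~\cite{BE}).

\begin{theorem}
\label{thm:main}
Let $s>1$ be rational.
\begin{enumerate}
\item[\emph{(i)}] We have $g(s)=(s+1)/(2s)$, and $g(s,t)<g(s)$ for every
admissible $t$.
\item[\emph{(ii)}] If $s\leq2$, then for every admissible $t$,
\[
g(s,t)=1-\frac{d(d+1)}{p(2d+1)}.
\]
\end{enumerate}
\end{theorem}

Most of the work in~\cite{BE} goes into the lower bound in~(i). The code used
there has $\lceil s\rceil$ types of servers, with multiplicities that solve a
system of binomial equations. Recovering sets come from applying Hall's
theorem to $\lceil s\rceil-1$ bipartite graphs, and the cases $s\leq2$, integer
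$s$ and non-integer $s>2$ are treated in turn. The conference
version~\cite{BEconf} also obtains the limit from other constructions, again
separating integer from non-integer $s$. Zhang, Wang, Wei and Ge~\cite{ZWWG}
and Chee, Kiah, Yaakobi and Zhang~\cite{CKYZ} modify the construction
of~\cite{BE} so as to use fewer servers. Wang and Zhang~\cite{WZ} use linear
programming to show that it is optimal for a wide range of parameters.

Our aim is to prove Theorem~\ref{thm:main} with none of this machinery. As
in~\cite{BE}, a server will store $t-1$ parts and one sum. In~\cite{BE} the
parts stored by one server help to cancel the sum stored by another, and this
is why several types must be balanced against each other. We observe that no
such help is needed: if all subset sums occur, as in the example above, the
sums cancel one another.

The ingredients are not new in themselves. Pairing two subset sums that differ
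in one term is the usual local decoder of the Hadamard code. It is the basis
of the simplest two-server protocol in~\cite{CGKS}, and of the optimal codes
with $t=1$ in~\cite{FVY}. Reading off the rate from the proportion of servers
that store a given part is an idea of~\cite{ZWWG}, also used in~\cite{BE}.

Section~\ref{sec:upper} proves the upper bound, and Section~\ref{sec:lower}
gives two constructions and completes the proof of Theorem~\ref{thm:main}.
Section~\ref{sec:exact}, which that proof does not use, determines $g(s,t)$ in
general. Section~\ref{sec:conclude} lists some remaining problems.

\section{An Upper Bound}
\label{sec:upper}

One bound serves for both parts of Theorem~\ref{thm:main}. The two
inequalities behind it appear in~\cite{BE}; here we obtain them directly and
combine them without a case division.

\begin{theorem}
\label{thm:upper}
For all $s>1$ and all admissible $t$,
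\[
g(s,t)\leq1-\frac{d(d+1)}{p(2d+1)}.
\]
\end{theorem}
\begin{proof}
Consider a $[t\times m,p]$ $k$-PIR array code. Say that a server \emph{misses}
$x_i$ if $x_i$ is not in its span. Every server misses at least $d$ parts. Call
it a \emph{singleton server} if it misses exactly $d$, in which case the other
$t$ parts are a basis of its span. Let $\ell$ be the number of singleton
servers.

Suppose that $a_i$ servers miss $x_i$, and that $b_i$ of these are singleton
servers. A recovering set for $x_i$ contains either a server that does not
miss $x_i$ or two servers that do, so $k\leq m-a_i/2$. It cannot consist only
of singleton servers that miss $x_i$, so $k\leq m-b_i$. Summing over $i$ gives
\[
2p(m-k)\geq\sum_i a_i\geq(d+1)m-\ell
\qquad\text{and}\qquad
p(m-k)\geq\sum_i b_i=d\ell.
\]
Adding $d$ times the first inequality to the second, we get
$(2d+1)p(m-k)\geq d(d+1)m$.
\end{proof}

\section{Lower Bounds on the Virtual Server Rate}
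\label{sec:lower}

In both constructions below, the servers are explicitly partitioned into
recovering sets for $x_i$ of sizes one and two. So $m-k$ is just the number of
pairs.

\subsection{Optimal Codes for $1<s\leq2$}

We use the two types of servers from~\cite{BE}. The new point is to give each
server a label $W$, which does not affect its contents but names its partners.

\begin{construction}[$1\leq d\leq t$, so that $2d\leq p$]
\label{con:small}
There is one server for each ordered pair $(U,W)$ of disjoint subsets of $[p]$
with sizes $(d,d)$ (Type~A) or $(d+1,d-1)$ (Type~B). It stores the parts $x_j$
with $j\notin U$. A server of Type~B has one cell left, in which it stores
$x_U$.
\end{construction}

\begin{theorem}
\label{thm:small}
For $1<s\leq2$ and all admissible $t$,
\[
g(s,t)\geq1-\frac{d(d+1)}{p(2d+1)}.
\]
\end{theorem}
\begin{proof}
Fix $i$. In Construction~\ref{con:small}, the servers with $i\notin U$ store
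$x_i$. On the remaining servers, the map
\[
(U,W)\longmapsto(W\cup\{i\},\,U\setminus\{i\})
\]
is an involution that exchanges the two types. A server $(U,W)$ of Type~A
stores every $x_j$ with $j\in W$, and its partner stores $x_W+x_i$, so together
they recover $x_i$.

The number of pairs is the number of Type~A servers with $i\in U$. For each
value of $U\cup W$, Types~A and~B occur in the ratio
$\binom{2d}{d}:\binom{2d}{d+1}=(d+1):d$. By symmetry, a fraction $d/p$ of the
Type~A servers have $i\in U$. Hence $(m-k)/m=\frac{d+1}{2d+1}\cdot\frac dp$.
\end{proof}

\subsection{A Construction for All $s$}

\begin{construction}[$s>1$ rational, $t$ admissible]
\label{con:all}
For $a\in[p]$, let $S_a=\{a+j:0\leq j<t-1\}$, with indices taken modulo $p$.
There is one server $(a,U)$ for each $a\in[p]$ and each
$U\subseteq[p]\setminus S_a$. It stores the $t-1$ parts $x_j$ with $j\in S_a$,
and the sum $x_U$.
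\end{construction}

The example in the introduction is the case $t=2$, $p=3$. (The cell
$x_\emptyset=0$ is allowed by the definition. If linearly independent cells
are preferred, it may be replaced by any part that the server does not yet
store.)

\begin{theorem}
\label{thm:all}
For all $s>1$ and all admissible $t$,
\[
g(s,t)\geq1-\frac{d+1}{2p}.
\]
\end{theorem}
\begin{proof}
Construction~\ref{con:all} has $m=p\,2^{d+1}$ servers. Fix $i$. The servers
with $i\in S_a$ store $x_i$. For each of the other $d+1$ values of $a$, pair
$(a,U)$ with $(a,U\cup\{i\})$ whenever $i\notin U$. The two sums in a pair
differ by $x_i$, so we may take $m-k=(d+1)2^d$.
\end{proof}

\subsection{The Asymptotic Virtual Server Rate}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Recall that $(s+1)/(2s)=1-d/(2p)$. Since $(d+1)/(2d+1)>1/2$,
Theorems~\ref{thm:upper} and~\ref{thm:all} give
\[
\frac{s+1}{2s}-\frac1{2st}\leq g(s,t)<\frac{s+1}{2s}
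\]
for every admissible $t$. Letting $t\to\infty$ proves~(i).
Theorems~\ref{thm:upper} and~\ref{thm:small} prove~(ii).
\end{proof}

\section{The Exact Virtual Server Rate}
\label{sec:exact}

The proof of Theorem~\ref{thm:main} is complete. For fixed $t$, the general
construction of~\cite{BE} has a slightly larger rate than
Theorem~\ref{thm:all} gives, and Blackburn and Etzion expected it to be
optimal. As a supplement, we recover its rate and show that they were right
for all parameters. Our upper bound is a linear programming duality argument,
so the closest earlier work is~\cite{WZ}. We have not seen the full text of
that paper, and claim no priority for the parameters it covers.

For $r\geq0$ put
\[
w_r=\min(rt,d)+1,\qquad z_r=d+1-w_r,\qquad \rho_r=\frac{z_r}{w_{r+1}},
\]
\[
h_r=1+\rho_r+\rho_r\rho_{r+1}+\rho_r\rho_{r+1}\rho_{r+2}+\cdots .
\]
The sequence $\rho_r$ is non-increasing, and is zero for
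$r\geq n:=\lceil d/t\rceil$. So each $h_r$ is a finite sum, the sequence $h_r$
is non-increasing, and $h_r=1+\rho_rh_{r+1}$. We will also need
\begin{equation}
\label{eq:h}
2h_1\leq h_0+1,\qquad\text{or equivalently}\qquad 2(h_1-1)\leq\rho_0h_1.
\end{equation}
As $h_1-1$ is at most $h_1$ and at most $\rho_1h_1$, it is enough to check that
$\rho_0\geq2$ or $\rho_0\geq2\rho_1$. If $d\geq2t+2$, then
$\rho_0=d/(t+1)\geq2$. If $d=2t+1$, then $\rho_0\geq3/2$ and
$\rho_1=1/\rho_0\leq2/3$. If $d\leq2t$, then $z_0\geq2z_1$ and $w_1\leq w_2$.
This proves~\eqref{eq:h}.

\begin{theorem}
\label{thm:exact}
For all $s>1$ and all admissible $t$,
\[
g(s,t)=\frac{p+t-1+1/h_0}{2p}.
\]
\end{theorem}

\begin{proof}[Proof of the lower bound]
We use the construction of~\cite{BE}. For $0\leq r\leq n$, a server of
Type~$r$ is given by an ordered partition $(S,U,Z)$ of $[p]$ with sizes
$(t-1,w_r,z_r)$. It stores the parts $x_j$ with $j\in S$, and the sum $x_U$.
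Take $N_r=N\rho_0\cdots\rho_{r-1}$ servers of Type~$r$, using all partitions
equally often, where $N=N_0$ is chosen so that every $N_r$ is a multiple of
$p!$. Then $m=Nh_0$.

Fix $i$, and let $r<n$. The Type~$r$ servers with $i\in Z$ and the Type~$r+1$
servers with $i\in U$ are equal in number, since $N_rz_r/p=N_{r+1}w_{r+1}/p$.
As $w_r<w_{r+1}\leq w_r+t$, we can choose a partition $(S,U,Z)$ of the first
kind and a partition $(S',U',Z')$ of the second with
$U\cup\{i\}\subseteq U'\subseteq S\cup U\cup\{i\}$. This pair recovers $x_i$,
and so do its images under the $(p-1)!$ permutations of $[p]$ fixing $i$. The
list of images uses all partitions of a given kind equally often, so
$N_rz_r/p!$ copies of it pair up the servers of the two kinds.

Since $z_n=0$, the servers left unpaired are those with $i\in S$ and those of
Type~$0$ with $U=\{i\}$. They all store $x_i$, and there are $((t-1)m+N)/p$ of
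them. Hence $2k=m+((t-1)m+N)/p$, which gives the stated rate.
\end{proof}

\begin{proof}[Proof of the upper bound]
Put $e_r=h_r/(h_0w_r)$. This sequence is positive and non-increasing, with
$e_0=1$, $e_1\leq1/2$ and
\begin{equation}
\label{eq:e}
w_re_r-z_re_{r+1}=1/h_0 .
\end{equation}
Write $\supp v\subseteq[p]$ for the support of a vector $v$ in the basis
$x_1,\ldots,x_p$, and call $|v|=|\supp v|$ its weight. Identify each server of
a $k$-PIR array code with its span $V$, enlarged if necessary to have
dimension $t$. Let $\supp V$ be the union of the supports of its vectors, and
let $\sigma(V)=|\supp V|\geq t$.

Choose a basis $v_1,\ldots,v_t$ of $V$ of least total weight. If $v_j$ occurs
in the expansion of $u\in V$, then $|v_j|\leq|u|$, because $u$ could replace
$v_j$. In particular,
\begin{equation}
\label{eq:exchange}
\text{if $u\in V$ and $i\in\supp u$, then $i\in\supp v_j$ and $|v_j|\leq|u|$
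for some $j$.}
\end{equation}
Also, each $v_j$ occurs in the expansion of some vector of the reduced echelon
basis of $V$, so $|v_j|\leq d+1$. Setting $r_j=\lceil(|v_j|-1)/t\rceil$, we
therefore have $|v_j|\leq w_{r_j}$. Define the \emph{cost} of $V$ for $x_i$ by
\[
c_i(V)=
\begin{cases}
1+\sum_{j:\,i\in\supp v_j}e_{r_j}&\text{if }i\in\supp V,\\
1-e_{\lceil\sigma(V)/t\rceil}&\text{otherwise.}
\end{cases}
\]

\emph{Every recovering set for $x_i$ has total cost at least $2$.} Such a set
contains a server $V$ with $i\in\supp V$, which costs at least $1$, and every
server costs at least $1-e_1\geq1/2$. So only two cases need attention. If the
set is $\{V\}$, then~\eqref{eq:exchange} with $u=x_i$ gives
$c_i(V)\geq1+e_0=2$. If it is $\{V,V'\}$ with $i\notin\supp V'$, write
$x_i=u+u'$ with $u\in V$ and $u'\in V'$. Then $i\in\supp u$ and
$|u|\leq\sigma(V')+1$. So~\eqref{eq:exchange} gives
$c_i(V)\geq1+e_{\lceil\sigma(V')/t\rceil}=2-c_i(V')$.

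\emph{Every server satisfies $\sum_ic_i(V)\leq p+t-1+1/h_0$.} With
$\sigma=\sigma(V)$, we have
\[
\sum_ic_i(V)=p+\sum_{j=1}^t|v_j|e_{r_j}-(p-\sigma)e_{\lceil\sigma/t\rceil},
\qquad\text{and}\qquad |v_j|e_{r_j}\leq h_{r_j}/h_0\leq1.
\]
If two of the $v_j$ have weight greater than $1$, the total is at most
$p+t-2+2h_1/h_0$, and~\eqref{eq:h} applies. Otherwise we may assume that
$v_1,\ldots,v_{t-1}$ have weight $1$. By minimality their supports are
disjoint from that of $v_t$, so $\sigma=t-1+|v_t|$. With $r=r_t$, this gives
$\lceil\sigma/t\rceil=r+1$ and $p-\sigma\geq z_r$. The total is then at most
$p+t-1+w_re_r-z_re_{r+1}$, and~\eqref{eq:e} applies.

Summing the costs over all servers and all $i$, we obtain
$2kp\leq m(p+t-1+1/h_0)$.
\end{proof}

For example, when $s=3$ we have $h_0=(8t^2+5t+1)/((t+1)(2t+1))$. So
\[
g(3,t)=\frac{16t^2+7t+1}{24t^2+15t+3},
\]
which is the lower bound computed in~\cite{BE}.

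\section{Conclusions and Open Problems}
\label{sec:conclude}

We have seen that the asymptotic virtual server rate follows from a double
count and the Hadamard code, and that one further involution gives the exact
rate for $1<s\leq2$. Construction~\ref{con:all} comes within $1/(2st)$ of the
limit with $p\,2^{d+1}$ servers. The number of servers is less well understood
than the rate, and we end with two questions about it.
\begin{enumerate}
\item For fixed $s>2$, how many servers are needed for a rate within
$\varepsilon$ of $(s+1)/(2s)$?
\item What is the least number of servers that attains the rate of
Theorem~\ref{thm:exact}? This is asked in~\cite{BE}, and is answered
in~\cite{ZWWG} when $t>d^2-d$.
\end{enumerate}

\end{document}
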